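\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathbf r}
\newcommand{\bm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bR}{\mathbf R}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Hb}{\overline H}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Positive $A_2$ Andrews--Gordon identities]{Positive $A_2$ Andrews--Gordon identities for all standard modules of level prime to three}
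\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P84, 05A30, 17B67, 33D15}
\keywords{Andrews--Gordon identities, Bailey pairs, standard modules, cylindric partitions, supernomial coefficients}

\begin{document}
\begin{abstract}
We obtain a subtraction-free identity of Andrews--Gordon type for every
standard module of $A_2^{(1)}$ whose level is not divisible by three.
Each product is a finite sum of positive multiple series. These series
have the quadratic form and the Gaussian polynomials of Warnaar's
vacuum identity, and differ from it only in the linear and constant
terms of the exponent. The result includes the weights that Kanade and
Russell call ``below the line'', for which we give a closed formula
uniform in the level and the weight. The proof changes the parameters
of the $A_2$ Bailey chain three times and then cancels the negative
terms by exact identities for differences of $q$-supernomial
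coefficients.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Andrews--Gordon identities \cite{Andrews1974} attach a multiple
series with nonnegative coefficients to each standard module of
$A_1^{(1)}$ of odd level. At a fixed level these series share one
quadratic form, and the module enters only through the linear term.
For $A_2^{(1)}$ all the products are known, but positive series have
been found only for special weights. Does every module have a positive
sum side, and can one quadratic form serve for all modules of the same
level?

Throughout, $\N:=\{0,1,2,\ldots\}$ and $0<q<1$. For real $x$, put
\[
 (a;q)_\infty:=\prod_{i\geq0}(1-aq^i),\qquad
 (a)_x:=\frac{(a;q)_\infty}{(aq^x;q)_\infty},\qquad
 (q)_\infty:=(q;q)_\infty .
\]
Thus $1/(q)_n=0$ for negative integers $n$. The Gaussian polynomial
$\qbin nm$ equals $(q)_n/((q)_m(q)_{n-m})$ if $0\leq m\leq n$, and is
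zero otherwise. We write $\theta(a;p):=(a;p)_\infty(p/a;p)_\infty$,
and several arguments denote a product. For positive integers $u,v$
with $u+v<M$, let
\begin{equation}
 \Pi_M(u,v):=\frac{(q^M;q^M)_\infty^2}{(q)_\infty^2}\,
 \theta(q^u,q^v,q^{u+v};q^M).
 \label{eq:product}
\end{equation}
This product is symmetric in $u$, $v$, and $M-u-v$. The standard module
of highest weight $c_0\Lambda_0+c_1\Lambda_1+c_2\Lambda_2$ and level
$M-3$ has principally specialized character
\[
 \frac{(q^3;q^3)_\infty}{(q)_\infty}\,\Pi_M(c_1+1,c_2+1).
\]
When $3\nmid M$, the products \eqref{eq:product} are also the
normalized characters of the minimal model $\mathcal W_3(3,M)$; see
\cite[Sections~1 and~4]{Warnaar2023}.

Andrews, Schilling, and Warnaar \cite{ASW1999} constructed an $A_2$
Bailey chain and found multiple sums for some of the quotients
$\Pi_M(u,v)/(q)_\infty$. Clearing the extra Euler product hides the
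positivity. The modulus $4$ is trivial, and the modulus $5$ gives the
Rogers--Ramanujan identities. The list of positive identities was
completed for $M=7$ by Corteel and Welsh \cite{CW2019} and for $M=8$ by
Corteel, Dousse, and Uncu \cite{CDU2022}. For every $M$ prime to $3$,
Warnaar \cite{Warnaar2023} found positive series for several weights,
including the vacuum and the balanced weight. He then proved
\cite{Warnaar2025} the conjecture of Kanade and Russell \cite{KR2023},
which evaluates $\Pi_M(u,v)/(q)_\infty$ when $u$ and $v$ are at most
about $M/3$. More recently, Huang, Lau, and Ono \cite{HLO2026} proved a
positive identity for the balanced weight in every rank at coprime
level. For the two-variable generating function of the associated
cylindric partitions, see \cite{CNTW2026}.

These identities leave two gaps. In the Kanade--Russell range, removal
of the Euler product gives a positive series when $u=1$ or $v=1$, but
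otherwise it gives a difference of two series. Moreover, about one
third of the weights lie outside that range, or \emph{below the line}.
Warnaar \cite[Section~6]{Warnaar2025} records that, for $3\nmid M$, no
general multiple sum is known for them. Kanade and Russell
\cite{KR2023} and Uncu \cite{Uncu2023} obtained individual cases with
$M\leq13$, as signed combinations that retain the Euler product.

We close both gaps for all moduli prime to $3$. Every such modulus
$M\geq7$ has a unique expression
\[
 M=k+2\ell+4,\qquad \ell\geq1,\qquad \ell\in\{k-1,k\},
\]
and $k,\ell,M$ have this meaning from now on.

\begin{definition}
For $\br\in\N^k$ and $\bm\in\N^\ell$, set $r_{k+1}:=0$ and
\[
 U_t:=q^{r_1+\cdots+r_t},\qquad V_t:=q^{m_1+\cdots+m_t},
 \qquad U_0:=V_0:=1.
\]
For $\kappa\in\N$ and a Laurent polynomial $\phi$ in $q$, the
$q^{r_i}$, and the $q^{m_i}$, define
\begin{equation}
 \cM_\kappa(\phi):=\sum_{\br,\bm}\phi\,
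 \frac{q^{\sum_{i=1}^kr_i^2+\sum_{i=1}^\ell(m_i^2-r_im_i)}}
      {\prod_{i=1}^k(q)_{r_i-r_{i+1}}}
 \qbin{r_\ell+r_k+\kappa}{m_\ell}
 \prod_{i=1}^{\ell-1}\qbin{r_i-r_{i+1}+m_{i+1}}{m_i}.
 \label{eq:M}
\end{equation}
\end{definition}

If $\phi$ is a monomial with coefficient $1$, then every summand in
\eqref{eq:M} has nonnegative coefficients. The first theorem treats the
Kanade--Russell range, and one further row of weights when $\ell=k$.

\begin{theorem}
\label{thm:above}
Put $\delta_t:=m_t-r_t$ for $1\leq t\leq\ell$, and
$\delta_{\ell+1}:=r_k$. For $0\leq a\leq k$ and $0\leq b\leq\ell+1$,
\begin{equation}
 \Pi_M(a+1,b+1)=\cM_0\Biggl(\frac{U_kV_\ell}{U_a}
 \biggl(1+\sum_{t=1}^bq^{t+\delta_1+\cdots+\delta_t}
 \bigl(1-q^{r_a-\delta_t}\bigr)\biggr)\Biggr),
 \label{eq:above}
\end{equation}
where $q^{r_0}:=0$.
\end{theorem}

The case $b=0$ is \cite[Theorem~1.3]{Warnaar2025}. For $b>0$, the point
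of the form \eqref{eq:above} is that each factor $1-q^{r_a-\delta_t}$
cancels against denominators in \eqref{eq:M} and leaves only positive
terms. Subsection~\ref{subsec:all} carries out this cancellation.

The second theorem treats the weights below the line. Its right-hand
side contains no subtraction.

\begin{theorem}
\label{thm:below}
Let $0\leq b<a\leq\ell-1$, and put $P:=U_k/(U_aU_b)$ and
$Z_i:=U_{i-1}V_i$. Then
\begin{align}
 \Pi_M(a-b,\,b+\ell+3)
 ={}&\sum_{i=b+1}^aq^{i-b-1}\cM_0(PZ_i)\notag\\
 &+\sum_{i=b+1}^a\sum_{j=a+1}^\ell\sum_{t=i+1}^j
 q^{2i+2j-a-2b-3}\,
 \cM_1\!\left(PZ_iZ_j\frac{U_t}{V_{t-1}V_t}\right)\notag\\
 &+(k-\ell)\sum_{i=b+1}^aq^{2i+2k-a-2b-3}\,
 \cM_2\!\left(PZ_i\frac{U_{k-1}U_k}{V_\ell}\right).
 \label{eq:below}
\end{align}
\end{theorem}

The two families exhaust the dominant weights, and Pascal's rule
reduces $\cM_1$ and $\cM_2$ to $\cM_0$. This answers the question above.

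\begin{theorem}
\label{thm:all}
Let $M\geq7$ be prime to $3$. For every standard module of $A_2^{(1)}$
of level $M-3$, the corresponding product \eqref{eq:product} is a
finite sum of series
\begin{equation}
 q^c\,\cM_0\bigl(q^{\mathbf u\cdot\br+\mathbf v\cdot\bm}\bigr),
 \qquad c\in\N,\quad\mathbf u\in\Z^k,\quad\mathbf v\in\Z^\ell,
 \label{eq:class}
\end{equation}
each taken with coefficient $+1$.
\end{theorem}

The theorem does not claim that one series \eqref{eq:class} is enough.
We do not treat levels divisible by three, or the two-variable
refinement.

The proofs start from the Bailey pairs of \cite{ASW1999}. A change of
parameters in the manner of the Bailey lattice \cite{AAB1987} inserts a
linear term at a chosen depth of the chain. Two such changes give the
Kanade--Russell range. A third allows the longest row of the weight to
be shared between the two sets of summation variables, so that a chain
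of the same length reaches the remaining weights. The result is an
alternating sum of eight series. After removal of the Euler product,
shifts of the summation variables arrange these series into differences
of $q$-supernomial coefficients. The two forms of Pascal's rule then
evaluate each difference as a positive sum.

Section~\ref{sec:bailey} derives the alternating formulas.
Section~\ref{sec:positive} proves the three theorems and records the
first cases below the line.

\section{Bailey transformations and Schur functions}
\label{sec:bailey}

In every infinite sum below, the exponent has a positive definite
quadratic part and the Pochhammer factors are bounded. Hence the sums
converge absolutely, and the limits and rearrangements are justified by
dominated convergence.

\subsection{The \texorpdfstring{$A_2$}{A2} Bailey chain}

For $n,m\in\N$, let
\[
 \Phi_{n,m}(\xi,\eta):=
 \frac{(\xi\eta q)_{n+m}}
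 {(q)_n(\xi q)_n(\xi\eta q)_n\,(q)_m(\eta q)_m(\xi\eta q)_m}.
\]
The $A_2$ Bailey lemma of \cite{ASW1999}, in the form used in
\cite[Section~4]{Warnaar2025}, is the identity
\begin{equation}
 \sum_{i=0}^n\sum_{j=0}^m
 \frac{\xi^i\eta^jq^{i^2-ij+j^2}}{(q)_{n-i}(q)_{m-j}}\,
 \Phi_{i,j}(\xi,\eta)=\Phi_{n,m}(\xi,\eta).
 \label{eq:bailey-Phi}
\end{equation}

We use a more symmetric notation. For $\nu\in\R^3$, put
$|\nu|:=\nu_1+\nu_2+\nu_3$, $\|\nu\|^2:=\nu_1^2+\nu_2^2+\nu_3^2$,
$z_i:=q^{-\nu_i}$, and
\begin{align*}
 K_{r,s}(\nu)&:=\frac{(q)_{r+s+2}}
 {\prod_{i=1}^3(q)_{r+1-\nu_i}(q)_{s+1+\nu_i}},\\
 G_\nu(r,s)&:=\tfrac12\bigl((r+1)^2+(s+1)^2+(|\nu|-r+s)^2-\|\nu\|^2\bigr).
\end{align*}
Call $\nu$ \emph{generic} if no two entries differ by an integer. Let
$\nu$ be generic or strictly decreasing, and let $L_\nu$ be the set of
points $(r,s)=(\nu_1-1+n,-\nu_3-1+m)$ with $n,m\in\N$. With
$\xi=q^{\nu_1-\nu_2}$ and $\eta=q^{\nu_2-\nu_3}$, such a point satisfies
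\[
 K_{r,s}(\nu)=\frac{\Phi_{n,m}(\xi,\eta)}
 {(q)_{\nu_1-\nu_2}(q)_{\nu_2-\nu_3}(q)_{\nu_1-\nu_3}},\qquad
 q^{G_\nu(r,s)}=\xi^n\eta^mq^{n^2-nm+m^2}.
\]
Therefore \eqref{eq:bailey-Phi} reads
\begin{equation}
 \sum_{(r',s')\in L_\nu}
 \frac{q^{G_\nu(r',s')}K_{r',s'}(\nu)}{(q)_{r-r'}(q)_{s-s'}}
 =K_{r,s}(\nu)\qquad\bigl((r,s)\in L_\nu\bigr).
 \label{eq:bailey}
\end{equation}

Let $\rho:=(1,0,-1)$ and
$\Gamma:=\{\nu\in\Z^3:|\nu|=0,\ \nu\equiv\rho\pmod3\}$. For integers
$h\geq1$ and $r,s\in\N$, define
\[
 \alpha^{(h)}_\nu:=q^{2+h(\|\nu\|^2-2)/6}\det\bigl(z_i^{\rho_j}\bigr),
 \qquad
 \beta^{(h)}_{r,s}:=\sum_{\nu\in\Gamma}\alpha^{(h)}_\nu K_{r,s}(\nu).
\]
Each $\nu\in\Gamma$ has distinct entries. If $\nu^+$ is its decreasing
rearrangement, then $L_{\nu^+}\subset\N^2$, and
$K_{r,s}(\nu)=K_{r,s}(\nu^+)$ vanishes on $\N^2\setminus L_{\nu^+}$. Also,
\begin{equation}
 G_\nu(r,s)=r^2-rs+s^2+r+s-\tfrac12(\|\nu\|^2-2)\qquad(\nu\in\Gamma).
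 \label{eq:G0}
\end{equation}
Hence \eqref{eq:bailey} gives
\begin{equation}
 \beta^{(h+3)}_{r,s}=\sum_{i,j\geq0}
 \frac{q^{i^2-ij+j^2+i+j}}{(q)_{r-i}(q)_{s-j}}\,\beta^{(h)}_{i,j}.
 \label{eq:chain}
\end{equation}

We need two published evaluations. The first consists of the Bailey
pairs
\begin{equation}
 \beta^{(4)}_{r,s}=\frac1{(q)_r(q)_s(q)_{r+s+1}},\qquad
 \beta^{(2)}_{r,s}=q^{2rs}\beta^{(4)}_{r,s}.
 \label{eq:seed}
\end{equation}
These are the cases $\tau=\pm1$ of the root identity in
\cite[Section~5]{Warnaar2025}, and they go back to
\cite{ASW1999,GK1997}. The second is Macdonald's identity for
$A_2^{(1)}$ \cite{Macdonald1972}. For integers
$\lambda_1\geq\lambda_2\geq\lambda_3$ with
$\lambda_1-\lambda_3\leq M-3$, it states that
\begin{equation}
 q^{\lambda_1-\lambda_3}\sum_{\nu\in\Gamma}\alpha_\nu^{(M)}\chi_\lambda(z)
 =(q)_\infty^2\,\Pi_M(\lambda_1-\lambda_2+1,\lambda_2-\lambda_3+1),
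 \label{eq:macdonald}
\end{equation}
where $\chi_\lambda(z):=\det(z_i^{\lambda_j+\rho_j})/\det(z_i^{\rho_j})$
is the Schur function.

\subsection{Changing the parameters}

Let $\nu$ be generic or strictly decreasing. For a Laurent polynomial
$f$ in $q^{r_1},q^{s_1},\ldots,q^{r_n},q^{s_n}$, where $n\geq1$, define
\begin{equation}
 E_\nu(f):=(q)_\infty^3\sum_{(r_i,s_i)\in L_\nu}
 \frac{f\,q^{\sum_{i=1}^nG_\nu(r_i,s_i)}K_{r_n,s_n}(\nu)}
 {\prod_{i=1}^{n-1}(q)_{r_i-r_{i+1}}(q)_{s_i-s_{i+1}}}.
 \label{eq:E}
\end{equation}
By \eqref{eq:bailey}, this value is unchanged when $n$ is increased.
Letting $r,s\to\infty$ in \eqref{eq:bailey} shows that $E_\nu(1)=1$. Put
\[
 H_p:=q^{-r_1-\cdots-r_p},\qquad \Hb_p:=q^{-s_1-\cdots-s_p}
 \qquad(p\geq0),
\]
and $H_p:=\Hb_p:=0$ for $p<0$. Let $\epsilon_1,\epsilon_2,\epsilon_3$
be the unit vectors of $\R^3$.

The operators in the next lemma are Hall--Littlewood raising operators
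\cite{Jing1991}. Di Francesco and Kedem \cite{DFK2018} use them in a
similar way for graded tensor products. Here they arise from Lagrange
interpolation.

\begin{lemma}
\label{lem:shift}
Let $\nu$ be generic, let $p\geq0$, and let $f$ involve only the
variables with index at most $p$. If $f$ is homogeneous of degree $-d$
in the $q^{r_i}$, then
\begin{equation}
 E_\nu(H_pf)=q^{p-d}\sum_{i=1}^3
 \frac{z_i^p\,E_{\nu-\epsilon_i}(f)}{\prod_{j\neq i}(1-z_j/z_i)}.
 \label{eq:shift-r}
\end{equation}
If $f$ is homogeneous of degree $-d$ in the $q^{s_i}$, then
\begin{equation}
 E_\nu(\Hb_pf)=q^{p-d}\sum_{i=1}^3
 \frac{z_i^{-p}\,E_{\nu+\epsilon_i}(f)}{\prod_{j\neq i}(1-z_i/z_j)}.
 \label{eq:shift-s}
\end{equation}
\end{lemma}

\begin{proof}
For $p=0$, both formulas reduce to
$\sum_i\prod_{j\neq i}(1-z_j/z_i)^{-1}=1$. Let $p\geq1$ and take $n=p$
in \eqref{eq:E}. We may sum over the whole coset
$(\nu_1+\Z)\times(-\nu_3+\Z)$, since the added terms vanish. This coset
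is the same for $\nu$ and $\nu\pm\epsilon_i$. By definition,
\[
 K_{r-1,s}(\nu-\epsilon_i)=K_{r,s}(\nu)\,
 \frac{1-q^{s+\nu_i+1}}{1-q^{r+s+2}}\prod_{j\neq i}(1-q^{r+1-\nu_j}).
\]
Interpolate the polynomial $1-q^{s+1}X$ at the nodes $X=q^{\nu_i}$,
and put $X=q^{r+1}$. This gives
\[
 K_{r,s}(\nu)=\sum_{i=1}^3
 \frac{K_{r-1,s}(\nu-\epsilon_i)}{\prod_{j\neq i}(1-z_j/z_i)}.
\]
Substitute this expansion into \eqref{eq:E}, and use
\[
 G_\nu(r,s)-r=G_{\nu-\epsilon_i}(r-1,s)+1-\nu_i
\]
at each of the $p$ levels. Replacing every $r_j$ by $r_j+1$ multiplies
$f$ by $q^{-d}$ and proves \eqref{eq:shift-r}. The symmetry
$(r,s,\nu_1,\nu_2,\nu_3)\mapsto(s,r,-\nu_3,-\nu_2,-\nu_1)$ gives
\eqref{eq:shift-s}.
\end{proof}

Define $D_{a,c}:=H_aH_c-H_{a+1}H_{c-1}$ and
\begin{equation}
 F_{a,c,n}:=D_{a,c}\Hb_n-(qD_{a-1,c}+D_{a,c-1})\Hb_{n-1}
 +qD_{a-1,c-1}\Hb_{n-2}.
 \label{eq:F}
\end{equation}
In particular, $F_{a,0,n}=H_a\Hb_n-qH_{a-1}\Hb_{n-1}$. This is the
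factor in the Kanade--Russell identities, treated by the Bailey tree of
\cite{Warnaar2025}. We also need $c\geq1$.

\begin{proposition}
\label{prop:schur}
Suppose that $c=0$ and $a,n\in\N$, or that $1\leq c\leq a\leq n-2$. For
strictly decreasing $\nu$,
\begin{equation}
 E_\nu(F_{a,c,n})=q^{a+n}\chi_{(a,c,-n)}(z).
 \label{eq:schur}
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in the region $\nu_1>\nu_2>\nu_3$, so it
suffices to prove the formula for generic $\nu$. Let $\widehat z_i$
denote the two variables other than $z_i$. Write $h_p$ for the complete
symmetric polynomial and $\chi_{a,c}$ for the Schur polynomial of the
partition $(a,c)$. The latter is zero if $(a,c)$ is not a partition.
Removing one variable $w$ from an alphabet gives
\begin{align}
 h_c(X)&=(h_c-wh_{c-1})(X,w),\label{eq:remove1}\\
 \chi_{a,c}(X)&=\bigl(\chi_{a,c}-w\chi_{a-1,c}-w\chi_{a,c-1}
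 +w^2\chi_{a-1,c-1}\bigr)(X,w).\label{eq:remove2}
\end{align}

By \eqref{eq:shift-r}, $E_\nu(H_p)=q^ph_p(z)$. For $a\geq c\geq0$, a
second application, followed by \eqref{eq:remove1} with $w=qz_i$, gives
\begin{equation}
 E_\nu(D_{a,c})
 =q^a\sum_{i=1}^3\frac{z_i^a\,h_c(\widehat z_i)}{\prod_{j\neq i}(1-z_j/z_i)}
 =q^a\chi_{a,c}(z).
 \label{eq:two-rows}
\end{equation}
The last step is Weyl's character formula. The outer equality also
holds for $a=c-1$ and for $c=-1$, when both sides vanish.

Suppose now that $c\geq1$, or that $c=0$ and $a\leq n$. In each nonzero
term of \eqref{eq:F}, the coefficient of $\Hb_p$ then involves only
$r_1,\ldots,r_p$. Hence \eqref{eq:shift-s} applies with $d=0$. Using
\eqref{eq:two-rows}, and then \eqref{eq:remove2} with $w=z_i/q$, we obtain
\[
 E_\nu(F_{a,c,n})=q^{a+n}\sum_{i=1}^3
 \frac{z_i^{-n}\chi_{a,c}(\widehat z_i)}{\prod_{j\neq i}(1-z_i/z_j)}
 =q^{a+n}\chi_{(a,c,-n)}(z),
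\]
again by Weyl's formula. The remaining case $c=0$, $a>n$ follows from
the symmetry used at the end of Lemma~\ref{lem:shift}.
\end{proof}

\subsection{Removal of the Euler product}

For integer vectors $\bR$ and $\bm$ of length $\ell$, put
$R_{\ell+1}:=m_{\ell+1}:=0$ and
\[
 B(\bR,\bm):=\prod_{i=1}^\ell\qbin{R_i-R_{i+1}+m_{i+1}}{m_i},\qquad
 S(\bR;y):=\sum_{\bm}B(\bR,\bm)\prod_{i=1}^\ell y^{m_i}q^{m_i(m_i-R_i)}.
\]
Call $\bR$ \emph{dominant} if $R_1\geq\cdots\geq R_\ell\geq0$. Up to
normalization, the coefficients of $S(\bR;y)$ in $y$ are the
$q$-supernomial coefficients of Schilling and Warnaar \cite{SW1998}.
The following transformation is due to Warnaar \cite{Warnaar2023}. We
include its short proof.

\begin{lemma}
\label{lem:transform}
For $N\in\N$ and dominant $\bR$, with $s_{\ell+1}:=0$,
\[
 (q)_\infty\sum_{s_1\geq\cdots\geq s_\ell\geq0}
 \frac{q^{\sum_{i=1}^\ell s_i(s_i+N-R_i)}}
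 {(q)_{s_\ell+N}\prod_{i=1}^\ell(q)_{s_i-s_{i+1}}}=S(\bR;q^N).
\]
\end{lemma}

\begin{proof}
A limiting case of the $q$-Chu--Vandermonde sum is
\[
 \sum_j\qbin Aj\frac{q^{j(j+c)}}{(q)_{j+c}}=\frac1{(q)_{A+c}}
 \qquad(A\in\N,\ c\in\Z).
\]
Use it once to expand $1/(q)_{s+u+A}$, and once more to sum over $s$.
For $n,A\in\N$ and $u\in\Z$, this gives
\begin{equation}
 \sum_s\frac{q^{s(s+u)}}{(q)_{n-s}(q)_s(q)_{s+u+A}}
 =\sum_m\qbin Am\frac{q^{m(m+u)}}{(q)_n(q)_{n+u+m}}.
 \label{eq:one-step}
\end{equation}
Apply \eqref{eq:one-step} to $s_i$ for $i=\ell,\ldots,1$, with
$u=N-R_i$, $A=R_i-R_{i+1}+m_{i+1}$, and $n=s_{i-1}$. In the last step
let $n\to\infty$.
\end{proof}

Let $\be_b:=(1,\ldots,1,0,\ldots,0)$ have $b$ entries equal to $1$; its
length is determined by the context. For $\br\in\N^k$, again with
$r_{k+1}=0$, put
\[
 x_i:=q^{r_i},\qquad x_0:=0,\qquad
 W(\br):=\prod_{i=1}^k\frac{q^{r_i^2+r_i}}{(q)_{r_i-r_{i+1}}},\qquad
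 \bR(\br):=(r_1+r_k,\ldots,r_\ell+r_k).
\]
For a Laurent polynomial $f$ in $x_1,\ldots,x_k$ and a list
$\bb=(b_1,\ldots,b_h)$ with entries in $\{0,\ldots,\ell\}$, define
\begin{equation}
 [f;\bb]:=\sum_{r_1\geq\cdots\geq r_k\geq0}W(\br)\,f\,
 S\bigl(\bR(\br)+\be_{b_1}+\cdots+\be_{b_h};\,qx_k\bigr).
 \label{eq:bracket}
\end{equation}
Let $[f;\bb]^-$ be the same sum with the argument $qx_k$ replaced by
$x_k$. One entry $\ell+1$ is allowed through the convention
\begin{equation}
 [f;\bb,\ell+1]:=[(1+qx_k)f;\bb,\ell]-[qx_kf;\bb,\ell-1].
 \label{eq:beyond}
\end{equation}
A bracket with a negative entry is zero.

\begin{proposition}
\label{prop:alternating}
For $0\leq a\leq k$ and $0\leq b\leq\ell+1$,
\begin{equation}
 \Pi_M(a+1,b+1)=[H_a;b]-q[x_aH_a;b-1].
 \label{eq:alt-above}
\end{equation}
For $0\leq b<a\leq\ell-1$,
\begin{equation}
 \Pi_M(a-b,b+\ell+3)=[D_{a,b+1};\ell+1]-[qD_{a-1,b+1}+D_{a,b};\ell]
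 +q[D_{a-1,b};\ell-1].
 \label{eq:alt-below}
\end{equation}
\end{proposition}

\begin{proof}
Let $F:=F_{a,0,b}$ in the first case and $F:=F_{a,b+1,\ell+1}$ in the
second. Multiply \eqref{eq:schur}, taken at $\nu^+$, by
$\alpha^{(M)}_\nu$ and sum over $\nu\in\Gamma$. We use $\ell+1$ levels
in \eqref{eq:E}. Since $M-3(\ell+1)=k-\ell+1$, equations \eqref{eq:G0}
and \eqref{eq:macdonald} show that the required product equals
\begin{equation}
 (q)_\infty\sum_{r_i,s_i\geq0}
 \frac{F\,q^{\sum_{i=1}^{\ell+1}(r_i^2-r_is_i+s_i^2+r_i+s_i)}}
 {\prod_{i=1}^\ell(q)_{r_i-r_{i+1}}(q)_{s_i-s_{i+1}}}\,
 \beta^{(k-\ell+1)}_{r_{\ell+1},s_{\ell+1}}.
 \label{eq:long-chain}
\end{equation}
Here all of $r_1,s_1,\ldots,r_{\ell+1},s_{\ell+1}$ are summed, and $F$
involves no $r_i$ with $i>k$.

Suppose that $\ell=k$. By \eqref{eq:chain}, the sum over
$(r_{k+1},s_{k+1})$ is $\beta^{(4)}_{r_k,s_k}$. The term of $F$
containing $\Hb_{k+1}$ has the additional factor $q^{-s_{k+1}}$. Since
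$q^n/(q)_n=1/(q)_n-1/(q)_{n-1}$, the sum for that term is
$q^{-s_k}(\beta^{(4)}_{r_k,s_k}-\beta^{(4)}_{r_k,s_k-1})$.

Suppose that $\ell=k-1$. Insert $\beta^{(2)}$ from \eqref{eq:seed} and
sum over $s_k$ by \eqref{eq:one-step}. Here $(u,A)=(r_k+1,0)$ without
the factor $q^{-s_k}$, and $(u,A)=(r_k,1)$ with it.

In both cases, \eqref{eq:seed} shows that the two results are
\[
 \beta^{(4)}_{r_k,s_\ell}\qquad\text{and}\qquad
 \bigl(1+qx_k-qx_kq^{s_\ell}\bigr)\beta^{(4)}_{r_k,s_\ell}.
\]
Thus $\Hb_{\ell+1}$ is replaced by
$(1+qx_k)\Hb_\ell-qx_k\Hb_{\ell-1}$, in agreement with
\eqref{eq:beyond}. Finally, Lemma~\ref{lem:transform} with $N=r_k+1$
and $\bR=\bR(\br)+\be_n$ turns a term $f\Hb_n$, where $0\leq n\leq\ell$,
into $[f;n]$.
\end{proof}

\section{The positive sums}
\label{sec:positive}

We now remove the negative terms from \eqref{eq:alt-above} and
\eqref{eq:alt-below}. From this point on, the arguments use only
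Pascal's rule and shifts of summation variables.

\subsection{Differences of supernomials}

Fix $y$. For dominant $\bR$, put $\bmu:=\bR-\bm$, $\mu_{\ell+1}:=0$, and
\[
 \langle\phi\rangle_{\bR}:=\sum_{\bm}\phi\,B(\bR,\bm)
 \prod_{i=1}^\ell(yq^{-\mu_i})^{m_i},
\]
so that $S(\bR;y)=\langle1\rangle_{\bR}$. Inside a bracket, $\bmu$ is
always formed from the subscript of that bracket. For
$0\leq t\leq b\leq\ell+1$, define the monomial
\[
 \gamma_{t,b}:=y^{b-t}q^{-(m_1+\cdots+m_{t-1})-(\mu_{t+1}+\cdots+\mu_b)},
\]
where empty sums are zero.

\begin{lemma}
\label{lem:differences}
Let $\bR$ be dominant. For $1\leq b\leq\ell$ and $1\leq i<j\leq\ell$,
\begin{align}
 S(\bR+\be_b;y)-S(\bR+\be_{b-1};y)&=\langle\gamma_{0,b}\rangle_{\bR},
 \label{eq:diff1}\\
 S(\bR+\be_\ell;y)-yS(\bR+\be_{\ell-1};y)&=S(\bR;y/q),
 \label{eq:diff-end}\\
 S(\bR+\be_i+\be_{j-1};y)-S(\bR+\be_{i-1}+\be_j;y)
 &=q^{-i}\sum_{t=i+1}^j\langle\gamma_{0,i}\gamma_{t,j}\rangle_{\bR}.
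 \label{eq:diff2}
\end{align}
\end{lemma}

\begin{proof}
For $A\geq0$, Pascal's rule has the two forms
\[
 \qbin{A+1}m=q^m\qbin Am+\qbin A{m-1}
 =\qbin Am+q^{A-m+1}\qbin A{m-1}.
\]
Adding $\be_b$ to $\bR$ raises only the upper entry of the $b$th factor
of $B$. Apply the first form to that factor. In the second term $m_b$
has been lowered, so the rule applies next to the $(b-1)$st factor, and
so on. For $0\leq b\leq\ell$, with $m_0:=0$, this gives
\begin{equation}
 B(\bR+\be_b,\bm)=\sum_{t=0}^bq^{m_t}B(\bR,\bm-\be_b+\be_t).
 \label{eq:pascal}
\end{equation}
The second form gives the same expansion with $q^{m_t}$ replaced by
$q^{\mu_{t+1}-\mu_{b+1}}$, where $\bmu$ is formed from the arguments on
the right.

In the $t$th term, take $\bm-\be_b+\be_t$ as the new summation vector.
The old $\bmu$ is then the new $\bmu+\be_t$, and the old weight
$\prod_i(yq^{-\mu_i})^{m_i}$ is the new weight times
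$y^{b-t}q^{-(m_1+\cdots+m_t)-(\mu_{t+1}+\cdots+\mu_b)}$. Hence, for any
function $\phi$ of $\bmu$,
\begin{align}
 \langle\phi(\bmu)\rangle_{\bR+\be_b}
 &=\sum_{t=0}^b\langle\gamma_{t,b}\,\phi(\bmu+\be_t)\rangle_{\bR},
 \label{eq:expand1}\\
 \langle1\rangle_{\bR+\be_b}
 &=\sum_{t=1}^{b+1}\langle\gamma_{t,b+1}\rangle_{\bR}.
 \label{eq:expand2}
\end{align}

Subtracting \eqref{eq:expand2} at $b-1$ from \eqref{eq:expand1} at
$\phi=1$ proves \eqref{eq:diff1}. Next use \eqref{eq:expand2} at
$b=\ell$ and $b=\ell-1$. Since $\gamma_{t,\ell+1}=y\gamma_{t,\ell}$ for
$t\leq\ell$, the left-hand side of \eqref{eq:diff-end} is
$\langle q^{-m_1-\cdots-m_\ell}\rangle_{\bR}=S(\bR;y/q)$.

For \eqref{eq:diff2}, add and subtract $S(\bR+\be_i+\be_j;y)$. By
\eqref{eq:diff1} and \eqref{eq:expand1}, the left-hand side equals
\[
 \langle\gamma_{0,i}\rangle_{\bR+\be_j}-\langle\gamma_{0,j}\rangle_{\bR+\be_i}
 =\sum_{t=0}^jq^{-\min(t,i)}\langle\gamma_{t,j}\gamma_{0,i}\rangle_{\bR}
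 -\sum_{t=0}^iq^{-t}\langle\gamma_{t,i}\gamma_{0,j}\rangle_{\bR}.
\]
The terms with $t\leq i$ cancel, because
$\gamma_{t,j}\gamma_{0,i}=\gamma_{t,i}\gamma_{0,j}$ for such $t$.
\end{proof}

\subsection{The first family}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Take $\bR=\bR(\br)$ and $y=qx_k$. Then $yq^{-\mu_t}=q^{1+\delta_t}$ for
$1\leq t\leq\ell+1$, and so
$\gamma_{0,t}=q^{t+\delta_1+\cdots+\delta_t}$. Summing \eqref{eq:diff1}
gives
\[
 [f;b]=\cM_0\Bigl(U_kV_\ell\,f\sum_{t=0}^b\gamma_{0,t}\Bigr)
\]
for $0\leq b\leq\ell$. By \eqref{eq:beyond} and
$\gamma_{0,\ell+1}=y\gamma_{0,\ell}$, this also holds for $b=\ell+1$.
Substitute it into \eqref{eq:alt-above}, and use
$\gamma_{0,t}-qx_a\gamma_{0,t-1}=\gamma_{0,t}(1-q^{r_a-\delta_t})$.
\end{proof}

\subsection{The weights below the line}

For a function $f$ of $\br$, write $f^{(i)}(\br):=f(\br+\be_i)$. The
next identities are contiguous relations of the kind used in
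\cite{KR2023,Uncu2023}.

\begin{lemma}
\label{lem:contiguous}
We have
\begin{align}
 [(x_i^{-1}-x_{i+1}^{-1})f;\bb]
 &=q^{2i-1}[U_{i-1}U_if^{(i)};\bb,i]&&(1\leq i\leq k-1),
 \label{eq:C1}\\
 [(x_i-x_{i-1})f;\bb]
 &=q^{2i-2}[U_{i-1}U_if^{(i-1)};\bb,i-1]&&(1\leq i\leq k),
 \label{eq:C2}\\
 [(x_k^{-1}-1)f;\bb]^-
 &=q^{2k-1}[U_{k-1}U_kf^{(k)};\bb,\ell,\ell].
 \label{eq:C3}
\end{align}
Formula \eqref{eq:C1} remains valid if one entry of $\bb$ is $\ell+1$.
\end{lemma}

\begin{proof}
The factor $1-q^{r_i-r_{i+1}}$ vanishes when $r_i=r_{i+1}$. In its
presence we may therefore replace $\br$ by $\br+\be_i$, and
\begin{equation}
 (1-q^{r_i+1-r_{i+1}})\,W(\br+\be_i)=q^{2i}U_i^2\,W(\br).
 \label{eq:W-shift}
\end{equation}
If $i<k$, this adds $\be_i$ to $\bR(\br)$ and fixes $x_k$, which proves
\eqref{eq:C1} and the last assertion. The shift by $\be_{i-1}$ proves
\eqref{eq:C2} for $i\geq2$, and the case $i=1$ is trivial. The shift by
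$\be_k$ adds $2\be_\ell$ to $\bR(\br)$ and replaces $x_k$ by $qx_k$,
which proves \eqref{eq:C3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Put $H:=H_aH_b$, $\omega_i:=x_i^{-1}-x_{i+1}^{-1}$, and
$\omega_i':=x_i-x_{i-1}$. In this proof, sums over $i$ run from $b+1$
to $a$. The coefficients in \eqref{eq:alt-below} are the telescoping sums
\begin{gather*}
 D_{a,b+1}=H\sum_i\omega_i,\qquad D_{a-1,b}=H\sum_i\omega_i',\\
 qD_{a-1,b+1}+D_{a,b}
 =H\Bigl(q\frac{x_a}{x_{b+1}}-q+1-\frac{x_b}{x_{a+1}}\Bigr)
 =H\sum_i\Bigl(c_ix_a\omega_i+\frac{\omega_i'}{x_{a+1}}\Bigr),
\end{gather*}
where $c_i:=q$ for $i<a$ and $c_a:=1$. Note that $(c_ix_a)^{(i)}=qx_a$
in both cases, and that
\[
 H^{(i)}=q^{-i-b}H,\qquad H^{(i-1)}=q^{1-i-b}H.
\]
Apply \eqref{eq:C1} to the terms containing $\omega_i$, and
\eqref{eq:C2} to those containing $\omega_i'$. With
\[
 f_i:=q^{i-b-1}\frac{U_{i-1}U_i}{U_aU_b},
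\]
we obtain
\begin{equation}
 \Pi_M(a-b,b+\ell+3)=\sum_i(X_i-Y_i),
 \label{eq:XY}
\end{equation}
where
\begin{align*}
 X_i&:=[f_i;i,\ell+1]-q[x_af_i;i,\ell],\\
 Y_i&:=[x_{a+1}^{-1}f_i;i-1,\ell]-q[f_i;i-1,\ell-1].
\end{align*}

By \eqref{eq:beyond} and \eqref{eq:diff-end},
\begin{align*}
 X_i&=[f_i;i]^-+q[(x_k-x_a)f_i;i,\ell],\\
 Y_i&=[f_i;i-1]^-+[(x_k^{-1}-1)f_i;i-1]^-
      +[(x_{a+1}^{-1}-x_k^{-1})f_i;i-1,\ell].
\end{align*}
We telescope again, using
$x_k-x_a=\sum_{j=a+1}^k\omega_j'$ and
$x_{a+1}^{-1}-x_k^{-1}=\sum_{j=a+1}^{k-1}\omega_j$. Since $f_i$ depends
only on $r_1,\ldots,r_a$, we have $f_i^{(j)}=q^{2i-1-a-b}f_i$ for every
$j\geq a$. Put
\[
 g_{ij}:=q^{3i+2j-a-2b-3}\,\frac{U_{i-1}U_iU_{j-1}U_j}{U_aU_b}.
\]
Then Lemma~\ref{lem:contiguous} gives
\begin{equation}
 X_i-Y_i=[f_i;i]^--[f_i;i-1]^-
 +\sum_{j=a+1}^k\Bigl([g_{ij};i,j-1,\ell]-[g_{ij};i-1,\min(j,\ell),\ell]\Bigr).
 \label{eq:paired}
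\end{equation}

It remains to evaluate these differences. For the first, apply
\eqref{eq:diff1} with $\bR=\bR(\br)$ and $y=x_k$. Here
$yq^{-\mu_t}=q^{m_t-r_t}$ and $\gamma_{0,i}=V_i/U_i$, so the difference is
\[
 q^{i-b-1}\cM_0(PZ_i).
\]
For $j\leq\ell$, apply \eqref{eq:diff2} with $\bR=\bR(\br)+\be_\ell$ and
$y=qx_k$. Again $yq^{-\mu_t}=q^{m_t-r_t}$, and
$\gamma_{t,j}=V_jU_t/(U_jV_tV_{t-1})$. The $j$th difference is therefore
\[
 q^{2i+2j-a-2b-3}\sum_{t=i+1}^j
 \cM_1\!\left(PZ_iZ_j\frac{U_t}{V_{t-1}V_t}\right).
\]
A term with $j>\ell$ occurs only when $\ell=k-1$ and $j=k$. For this
term, apply \eqref{eq:diff1} with $\bR=\bR(\br)+2\be_\ell$ and $y=qx_k$.
Now $yq^{-\mu_t}=q^{m_t-r_t-1}$ and $\gamma_{0,i}=q^{-i}V_i/U_i$, so the
difference is
\[
 q^{2i+2k-a-2b-3}\,\cM_2\!\left(PZ_i\frac{U_{k-1}U_k}{V_\ell}\right).
\]
Substitution into \eqref{eq:paired} and \eqref{eq:XY} proves
\eqref{eq:below}.
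\end{proof}

\subsection{Recovery of all the products}
\label{subsec:all}

Let $\mathcal P$ be the set of finite sums of series \eqref{eq:class},
where for the moment $c$ may be any integer. In this subsection a
\emph{monomial} is an expression
$q^{c+\mathbf u\cdot\br+\mathbf v\cdot\bm}$ with integer data.

\begin{lemma}
\label{lem:cone}
Let $\phi$ be a monomial. Then $\cM_\kappa(\phi)\in\mathcal P$ for every
$\kappa\in\N$. Moreover,
\[
 \cM_0\bigl(\phi\,(1-q^{r_a-\delta_t})\bigr)\in\mathcal P
 \qquad(1\leq a\leq k,\ 1\leq t\leq\ell+1).
\]
\end{lemma}

\begin{proof}
Write $\bR=\bR(\br)$ and $\bmu=\bR-\bm$. The Gaussian polynomials in
\eqref{eq:M} have product $B(\bR+\kappa\be_\ell,\bm)$. Translating
$\br$ or $\bm$ by a fixed vector multiplies the power of $q$ in
\eqref{eq:M} by a monomial. Hence $\kappa$ applications of
\eqref{eq:pascal} prove the first assertion.

For the second, $r_a-\delta_t=(r_a-r_k)+\mu_t$, and so
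\begin{equation}
 1-q^{r_a-\delta_t}
 =\sum_{i=a}^{k-1}q^{\mu_t+r_{i+1}-r_k}(1-q^{r_i-r_{i+1}})
 +\sum_{j=t}^\ell q^{\mu_{j+1}}(1-q^{\mu_j-\mu_{j+1}}).
 \label{eq:split}
\end{equation}
The terms of the second sum satisfy
\begin{equation}
 (1-q^{\mu_j-\mu_{j+1}})B(\bR,\bm)
 =\sum_{i=j}^\ell q^{m_{i+1}}(1-q^{R_i-R_{i+1}})\,
 B(\bR-\be_i,\bm-\be_i+\be_j).
 \label{eq:absorb}
\end{equation}
To see this, put $A_i:=R_i-R_{i+1}+m_{i+1}$, so that
$\mu_j-\mu_{j+1}=A_j-m_j$. Start with
$(1-q^{A_j-m_j})\qbin{A_j}{m_j}=(1-q^{A_j})\qbin{A_j-1}{m_j}$. Then use
\begin{gather*}
 1-q^{A_i}=q^{m_{i+1}}(1-q^{R_i-R_{i+1}})+(1-q^{m_{i+1}}),\\
 (1-q^{m_{i+1}})\qbin{A_{i+1}}{m_{i+1}}
 =(1-q^{A_{i+1}})\qbin{A_{i+1}-1}{m_{i+1}-1}
\end{gather*}
alternately for $i=j,j+1,\ldots$. The process stops because
$m_{\ell+1}=0$.

For $i<\ell$ we have $R_i-R_{i+1}=r_i-r_{i+1}$, while
\[
 1-q^{R_\ell}=q^{2r_k}(1-q^{r_\ell-r_k})+(1+q^{r_k})(1-q^{r_k}).
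\]
The first term on the right vanishes if $\ell=k$. Consequently, after
a translation of $\bm$, every term produced by \eqref{eq:split} and
\eqref{eq:absorb} is a monomial times
\[
 (1-q^{r_i-r_{i+1}})B(\bR,\bm)\qquad\text{or}\qquad
 (1-q^{r_i-r_{i+1}})B(\bR-\be_{\min(i,\ell)},\bm),
\]
for some $1\leq i\leq k$. Replace $\br$ by $\br+\be_i$ as in
\eqref{eq:W-shift}. The factor $1-q^{r_i-r_{i+1}}$ cancels against the
denominator, and the first argument of $B$ becomes $\bR$ plus at most
two vectors $\be_b$. These are removed by \eqref{eq:pascal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By the symmetry of \eqref{eq:product}, we may assume that
$u\leq v\leq w$, where $w:=M-u-v$. Since $M\leq3k+4$, we have $u\leq k+1$.

If $v\leq\ell+2$, Theorem~\ref{thm:above} applies with $a=u-1$ and
$b=v-1$. If $v\geq\ell+3$, put $b:=v-\ell-3$ and $a:=b+u$. Then
$0\leq b<a$ and
\[
 a=M-w-\ell-3\leq M-2\ell-6=k-2\leq\ell-1,
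\]
so Theorem~\ref{thm:below} applies. In either case
$\Pi_M(u,v)\in\mathcal P$ by Lemma~\ref{lem:cone}; for $a=0$, formula
\eqref{eq:above} is already a sum of monomials.

Finally, each series in the resulting sum has nonnegative coefficients
and contains the term $q^c$. Since the product is a power series in
$q$, every $c$ is nonnegative.
\end{proof}

\subsection{The cases \texorpdfstring{$M=11$ and $M=13$}{M=11 and M=13}}

For $M\leq10$, Theorem~\ref{thm:above} covers all weights. For each of
the next two moduli it misses exactly one product. These belong to the
weights $4\Lambda_0+4\Lambda_1$ and $5\Lambda_0+5\Lambda_1$, and both
are given by $(a,b)=(1,0)$ in Theorem~\ref{thm:below}.

\begin{corollary}
For $M=11$, that is, $(k,\ell)=(3,2)$,
\begin{align}
 \frac1{\theta(q,q^2,q^2,q^3,q^3,q^4,q^4;q^{11})}
 ={}&\cM_0(q^{r_2+r_3+m_1})+q^2\cM_1(q^{2r_1+2r_2+r_3})\notag\\
 &+q^4\cM_2(q^{2r_1+3r_2+2r_3-m_2}).
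 \label{eq:eleven}
\end{align}
For $M=13$, that is, $(k,\ell)=(3,3)$,
\begin{align*}
 \frac1{\theta(q,q^2,q^2,q^3,q^3,q^4,q^4,q^5,q^5;q^{13})}
 ={}&\cM_0(q^{r_2+r_3+m_1})+q^2\cM_1(q^{2r_1+2r_2+r_3})\\
 &+q^4\cM_1\bigl(q^{2r_1+3r_2+r_3+m_3}+q^{2r_1+3r_2+2r_3-m_2}\bigr).
\end{align*}
\end{corollary}

As a check on the normalization, the three terms on the right of
\eqref{eq:eleven} begin
\begin{gather*}
 1+q+2q^2+4q^3+7q^4+10q^5+19q^6+27q^7+\cdots,\\
 q^2+q^3+q^4+2q^5+4q^6+5q^7+\cdots,\qquad
 2q^4+2q^5+2q^6+5q^7+\cdots.
\end{gather*}
Their sum is $1+q+3q^2+5q^3+10q^4+14q^5+25q^6+37q^7+\cdots$, which
agrees with the product. This comparison is not used in the proofs.

\end{document}
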